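\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{From three-dimensional Vlasov--Poisson to flat galaxies\\ in the razor-thin regime}
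\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the flat Vlasov--Poisson system, the standard kinetic model of a disc galaxy, from the three-dimensional gravitational Vlasov--Poisson system. The disc is held together by its own gravity, without walls or a confining potential. Every smooth periodic flat solution with positive surface density is a limit of smooth three-dimensional solutions on any compact time interval on which it exists, and the error is of the order of the thickness. The convergence persists under reflection-symmetric perturbations that are polynomially small in the thickness. The flat solution need not be analytic, small or Penrose stable. The main ingredient is a self-gravitating slab whose response to even potentials has real part less than one at all frequencies. Compactly supported flat galaxies in the plane are obtained by sending the period to infinity.
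\end{abstract}

\section{Introduction}
A galaxy is commonly described as a collisionless gas of stars moving in its own Newtonian potential. Write $x$ and $v$ for the horizontal position and velocity, and $z$ and $w$ for the vertical ones. In units where $4\pi G=1$, the distribution of stars solves
\begin{equation}\label{VP}
\left\{\begin{aligned}
&\partial_t\mathfrak f+v\cdot\nabla_x\mathfrak f+w\,\partial_z\mathfrak f-\nabla_x\Phi\cdot\nabla_v\mathfrak f-\partial_z\Phi\,\partial_w\mathfrak f=0,\\
&(\Delta_x+\partial_z^2)\Phi=\int\mathfrak f\,dv\,dw .
\end{aligned}\right.
\end{equation}
We take $x\in\T^2=(\R/L\Z)^2$ with an arbitrary period $L$, and $v\in\R^2$, $z,w\in\R$.

Stellar discs are thin. That of the Milky Way is a few hundred parsecs thick and extends over more than ten kiloparsecs. Let $\eps^2\ll1$ be the ratio of the thickness to the horizontal scale. A surface density of order one exerts a vertical force of order one, so the vertical velocities and the period of the vertical oscillations are both of order $\eps$. In the variables
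\[
z=\eps^2q,\qquad w=\eps p,\qquad \mathfrak f=\eps^{-3}f^\eps(t,x,v,q,p),
\]
system \eqref{VP} becomes
\begin{equation}\label{VPe}
(\mathrm{VP}^\eps)\quad\left\{\begin{aligned}
&\partial_tf^\eps+v\cdot\nabla_xf^\eps-\nabla_x\Phi\cdot\nabla_vf^\eps+\eps^{-1}p\,\partial_qf^\eps-\eps^{-3}\partial_q\Phi\,\partial_pf^\eps=0,\\
&(\partial_q^2+\eps^4\Delta_x)\Phi=\eps^2\rho[f^\eps],\qquad \rho[f]:=\int f\,dv\,dp .
\end{aligned}\right.
\end{equation}
Much of the theory of discs and of spiral structure \cite{Toomre64,LinShu,BT} sets the thickness to zero. Formally inserting $\mathfrak f=\bar f(t,x,v)\delta(z)\delta(w)$ in \eqref{VP} gives
\begin{equation}\label{flat}
(\text{flat VP})\quad\left\{\begin{aligned}
&\partial_t\bar f+v\cdot\nabla_x\bar f-\nabla_x\bar U\cdot\nabla_v\bar f=0,\\
&\bar U=-\tfrac12(-\Delta_x)^{-1/2}\Sigma,\qquad \Sigma=\int\bar f\,dv,
\end{aligned}\right.
\end{equation}
where the zero Fourier mode of $\bar U$ is discarded. In this model the stars move in a plane but attract each other with the three-dimensional law.

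We ask whether solutions of \eqref{flat} are limits of regular solutions of \eqref{VP}. The volume density is of size $\eps^{-2}$, so the usual stability estimates lose a factor $e^{Ct/\eps}$. Moreover, the horizontal kinetic energy exceeds the vertical one by a factor $\eps^{-2}$, and the transfer of a small part of it would destroy the layer.

\subsection{Previous results}

\subsubsection*{Flat and nearly flat stellar systems}
In $\R^3$, classical solutions of \eqref{VP} are global \cite{Pf,LP}, but that theory does not cover measures concentrated on a plane. The Cauchy problem for \eqref{flat} in $\R^2$ was studied by Dietz \cite{Dietz}. Flat steady states, and their stability against flat perturbations, were obtained by Rein \cite{Rein99} and by Fi\v rt and Rein \cite{FR}; see also \cite{AR,Moreno}. These works take the flat model as their starting point.

Formal expansions in the thickness, based on the adiabatic invariance of the vertical action, go back to Vandervoort \cite{Van}. It is also known from linear theory that a thin sheet with horizontal velocity dispersion buckles at short wavelengths. This is the firehose instability \cite{Toomre66,KMC}, whose modes are odd in $z$. We are not aware of a rigorous derivation of \eqref{flat} from \eqref{VP}, even for short times or analytic data.

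\subsubsection*{Oscillations of self-gravitating equilibria}
The response operator of a slab was used by Mathur \cite{Mathur} to find undamped modes. Rigorous Birman--Schwinger principles are due to Had\v zi\'c, Rein and Straub \cite{HRS} and to Kunze \cite{Kunze}, and \cite{HRS} shows that a large class of slabs oscillate without damping. Damping was proved in \cite{HRSS} for certain small shells around a point mass. For spectral and scattering theory we refer to \cite{MRV,Weder}. We shall need a quantitative bound, uniform in the frequency, for a slab with no external field.

\subsubsection*{Other thin limits and related singular limits}
Planar models with the three-dimensional Coulomb kernel have been derived from the Schr\"odinger--Poisson system under a strong external confinement \cite{BMP,DM}. For viscous self-gravitating fluids in a prescribed thin domain, see \cite{DCNP}. In both settings the thickness is imposed from outside. Our problem also resembles the quasineutral limit of plasmas, where growth at rate $1/\eps$ is avoided through analyticity \cite{Grenier} or through a Penrose condition on the limit solution \cite{HKR}.

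\subsection{Notation}
For compactly supported $f$, the potential in \eqref{VPe} is $\Phi[f]=U[f]+\eps^2\psi[f]$, where
\begin{equation}\label{pot}
U[f]=-\tfrac12(-\Delta_x)^{-1/2}\!\int\rho[f]\,dq,\qquad
\widehat{\psi[f]}(k,q)=\int\frac{1-e^{-\eps^2|k||q'|}}{2\eps^2|k|}\,\widehat{\rho[f]}(k,q-q')\,dq' .
\end{equation}
The Fourier series is taken in $x$, and the kernel equals $|q'|/2$ when $\eps k=0$. Set
\[
\{a,b\}=\{a,b\}_\parallel+\eps^{-3}\{a,b\}_\perp,\qquad
\{a,b\}_\parallel=\nabla_xa\cdot\nabla_vb-\nabla_va\cdot\nabla_xb,\qquad
\{a,b\}_\perp=\partial_qa\,\partial_pb-\partial_pa\,\partial_qb .
\]
Then \eqref{VPe} reads $\partial_tf+\{f,H[f]\}=0$ with $H[f]=\frac12|v|^2+\frac12\eps^2p^2+\Phi[f]$. A function is \emph{even} if it is unchanged by $(q,p)\mapsto(-q,-p)$. Norms without a subscript are $L^2$ norms.

A \emph{slab} is a pair $(F,\Psi)$ with the following properties. The function $F\in C_c^\infty([0,\infty))$ is nonincreasing and constant near $0$, the function $\Psi$ is even with $\Psi(0)=0$, and
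\[
\Psi''=\int F(h)\,dp,\qquad \iint F(h)\,dq\,dp=1,\qquad h(q,p):=\tfrac12p^2+\Psi(q).
\]
Let $(J,\theta)$ be the action-angle variables of $h$, with $\theta=0$ on $\{q=0,\ p>0\}$. We write $q=Q(J,\theta)$, $\Omega=dh/dJ$ and $\mu(J)=F(h)$. Put
\[
\varrho(E)=\int F(\tfrac12p^2+E)\,dp,\qquad \bar\varrho(E)=\int_0^1\varrho(Er)\,dr .
\]
Then $(\Psi')^2=2\Psi\bar\varrho(\Psi)$, so the turning point $Z$ and the frequency at energy $E$ are given by
\begin{equation}\label{ZOmega}
Z=\sqrt{2E}\int_0^1\bar\varrho(Er^2)^{-1/2}dr,\qquad \Omega^{-1}=\av{\bar\varrho(E\sin^2\theta)^{-1/2}} .
\end{equation}
Here $\av{\cdot}$ is the average over $\theta\in\R/2\pi\Z$. Since $\bar\varrho'<0$, we have $\Omega'(J)<0$ for $J>0$.

We also write $a^\times=a-\av a$ and $\Var a=\av{|a^\times|^2}$. Rotation in $\theta$ is a smooth circle action on the whole $(q,p)$-plane, and functions fixed by it are called \emph{invariant}. By Whitney's theorem on even functions \cite{Whitney}, smooth invariant functions are smooth in $J\ge0$.

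\subsection{Main results}
For a complex function $\varphi(q)$ with $\varphi'\in L^2(\R)$, and for $\re\sigma>0$, the \emph{response} of a slab is
\begin{equation}\label{resp}
\mathcal R(\sigma;\varphi)=2\pi\sum_{n\ne0}\int|\mu'(J)|\,|\varphi_n(J)|^2\frac{\ii n}{\sigma+\ii n\Omega(J)}\,dJ,\qquad \varphi_n=\av{\varphi(Q)e^{-\ii n\theta}} .
\end{equation}

\begin{theorem}[A slab with response less than one]\label{thm1}
There are a slab and a number $\gamma\in(0,1)$ such that
\begin{equation}\label{S}
\re\mathcal R(\sigma;\varphi)\le\gamma\int_\R|\varphi'|^2dq\qquad\text{for all even }\varphi\text{ and all }\sigma\text{ with }\re\sigma>0 .
\end{equation}
\end{theorem}

Any such slab can serve as the vertical structure of the disc.

\begin{theorem}[Razor-thin limit]\label{thm2}
Fix a slab satisfying \eqref{S}. Let $\bar f\in C_c^\infty([0,T]\times\T^2\times\R^2)$ be a nonnegative solution of \eqref{flat} with $\Sigma>0$, and set
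\begin{equation}\label{f0}
f^0(t,x,v,q,p)=\bar f(t,x,v)\,F\big(h(\Sigma^{1/3}q,\Sigma^{-1/3}p)\big),\qquad\Sigma=\Sigma(t,x).
\end{equation}
There are $\eps_0,C>0$ and smooth, compactly supported, nonnegative even data $f^\eps_*$, with the same mass as $\bar f$, for which the following holds when $0<\eps\le\eps_0$.

Let $f^\eps_{\rm in}\in C^2$ be nonnegative and even, with that same mass. Assume that it is supported within distance $1$ of $\supp f^\eps_*$ and that
\[
\|f^\eps_{\rm in}-f^\eps_*\|_{C^2}\le\eps^{200}.
\]
Then the classical solution $f^\eps$ of \eqref{VPe} with datum $f^\eps_{\rm in}$ exists on $[0,T]$ and is supported in a compact set independent of $\eps$. For all $t\in[0,T]$,
\begin{equation}\label{conv}
\|f^\eps(t)-f^0(t)\|_{C^1}\le C\eps,\qquad\Big\|\iint f^\eps(t)\,dq\,dp-\bar f(t)\Big\|_{C^1}\le C\eps^2 .
\end{equation}
\end{theorem}

In the original variables, the stars stay in $\{|z|\le C\eps^2,\ |w|\le C\eps\}$, and the local thickness is proportional to $\eps^2\Sigma^{-1/3}$. Isolated galaxies, which have an edge, are reached by a second limit.

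\begin{corollary}\label{cor}
Let $\bar f\in C_c^\infty([0,T]\times\R^2\times\R^2)$ be a nonnegative solution of \eqref{flat} in the plane, where $\bar U=-(4\pi|x|)^{-1}*\Sigma$. There are periods $L_j\to\infty$ and smooth nonnegative solutions $\mathfrak f_j$ of \eqref{VP} on $[0,T]$, of period $L_j$, such that
\[
\sup_{0\le t\le T}\Big|\int_{x\in[-L_j/2,L_j/2]^2}\zeta\,\mathfrak f_j(t)\,dx\,dv\,dz\,dw-\int\zeta(x,v,0,0)\,\bar f(t)\,dx\,dv\Big|\to0
\]
for every bounded Lipschitz function $\zeta(x,v,z,w)$.
\end{corollary}

\begin{remark}
The slab does not depend on $\bar f$, and the horizontal velocity distribution is arbitrary. For instance, $\bar f$ may consist of two counter-streaming populations.
\end{remark}

\begin{remark}
Evenness cannot be dropped from \eqref{S}. The odd function $\varphi=\Psi'$, which corresponds to a vertical translation, gives $\mathcal R(0;\varphi)=\|\varphi'\|^2$ for every slab. This is the mode that becomes firehose unstable. We therefore do not expect Theorem \ref{thm2} to hold for non-symmetric perturbations, but we do not prove this.
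\end{remark}

\begin{remark}
The data in Theorem \ref{thm2} are well prepared, and the exponent $200$ has not been optimized. We do not treat layers that start far from vertical equilibrium. The approximating solutions in Corollary \ref{cor} are horizontally periodic; we leave open whether they can be taken compactly supported in $\R^3\times\R^3$.
\end{remark}

\subsubsection{Discussion of proofs}
\noindent\emph{On Theorem \ref{thm1}.} The response of a self-gravitating slab cannot be made small by lowering its mass, because \eqref{S} is scale invariant. We choose $-F'$ to be a power of the energy whose exponent varies slowly in $\log E$. At each scale the slab is then nearly self-similar, and its orbits can be compared with those of a harmonic oscillator. This reduces \eqref{S} to a Hardy-type inequality with explicit constants.

\medskip
\noindent\emph{On Theorem \ref{thm2}.} We remove the fast angle by the classical averaging procedure for nearly periodic Hamiltonian systems \cite{Kruskal,AKN}, and we adjust the potential order by order to make it self-consistent. Around the resulting approximate solution, we estimate the field in $L^2$ in time through Duhamel's formula, in the spirit of \cite{HKR}. The singular part of that formula is, along each horizontal orbit, the response of the slab in a rescaled time. It is absorbed thanks to \eqref{S}, and the errors are controlled by a smoothing estimate of Kato type \cite{Kato}. The linear estimate loses only a power of $\eps$. As in nonlinear geometric optics \cite{Gues}, this loss is paid for by the accuracy of the approximation.

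\subsubsection{Analysis of fast vertical oscillations}
We give a formal explanation of \eqref{f0} and \eqref{S}; the proofs do not rely on it. The map $(q,p)\mapsto(\Sigma^{1/3}q,\Sigma^{-1/3}p)$ preserves area and relates the slab of mass $\Sigma$ to the slab of mass one. Hence \eqref{f0} is the local equilibrium in which every star keeps its vertical action.

An even potential $e^{\sigma\tau}\varphi(q)$, acting on the fast time $\tau=t/\eps$, creates a perturbation $e^{\sigma\tau}g$ with $(\sigma+\Omega\partial_\theta)g=\mu'\partial_\theta\varphi$. One finds $-\iint g\bar\varphi=\mathcal R(\sigma;\varphi)$. Now let the potential have a horizontal wave vector $k/\eps$, and take $\Sigma=1$. Each star sees a Doppler-shifted frequency, and a self-consistent growing mode must satisfy
\[
\int|\varphi'|^2dq=\int\bar f(v)\,\mathcal R(\sigma+\ii k\cdot v;\varphi)\,dv .
\]
Condition \eqref{S} excludes this for every probability density $\bar f$.

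\subsection{Plan of the paper}
Section \ref{sec:tech} collects three inequalities, whose proofs are in the Appendix. Theorem \ref{thm1} is proved in Section \ref{sec:slab}. Approximate solutions are built in Section \ref{sec:app}. Section \ref{sec:der} contains the linear estimate and the proofs of Theorem \ref{thm2} and Corollary \ref{cor}.

\section{Technical inequalities}\label{sec:tech}
The first two lemmas supply the constants for Theorem \ref{thm1}. Throughout, $\lambda=8/5$.

\begin{lemma}\label{lem:pv}
For $W\in H^1(\R)$ and $s_0\in\R$,
\[
\mathrm{p.v.}\!\int\frac{|W(s)|^2}{s_0-s}\,ds\le\lambda\|W\|^2+\lambda^{-1}\|W'\|^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:num}
\emph{(a)} Let $\mathcal V[u]=\int_\R\Var\big(|\sin\theta|^{1/2}u(s+\log|\sin\theta|)\big)ds$. For $u\in H^1(\R)$,
\[
\pi\big(\lambda\mathcal V[u]+\lambda^{-1}\mathcal V[u']\big)\le0.66\cdot2\int\big(|u'|^2+\tfrac14|u|^2\big)ds .
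\]
\emph{(b)} For $0\le b<1$,
\[
\kappa_*(b):=\frac{2\,\Gamma(2+b)\,\Gamma(\frac32-b)}{\Gamma(\frac12+b)\,\Gamma(1-b)}\le1.51 .
\]
\end{lemma}

The third lemma concerns the response in the time domain. Fix a slab, and a compact interval $\mathcal J\subset(0,\infty)$ whose interior contains $\supp\mu'$. For real functions $A_1,A_2$ of $(\tau,J,\theta)$ with bounded support in $\tau$, set
\[
\cB(A_1,A_2)=\iint_{\tau'<\tau}\iint|\mu'(J)|\,\partial_\theta A_1(\tau',J,\theta+\Omega\tau')\,A_2(\tau,J,\theta+\Omega\tau)\,d\theta\,dJ\,d\tau'd\tau .
\]
Let $[A]^2=\|A^\times\|\,(\|A^\times\|+\|\partial_JA^\times\|)$, with norms taken on $\R\times\mathcal J\times\R/2\pi\Z$.

\begin{lemma}\label{lem:B}
\emph{(a)} $|\cB(A_1,A_2)|\le C[A_1][A_2]$.

\emph{(b)} If \eqref{S} holds and $A=u(\tau,Q(J,\theta))$ with $u$ even in $q$, then $\cB(A,A)\le\gamma\iint|\partial_qu|^2dq\,d\tau$.
\end{lemma}

\section{A slab with response less than one}\label{sec:slab}
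The replacement $F\to aF(a^{-2/3}\,\cdot)$, $\Psi\to a^{2/3}\Psi(a^{1/3}\,\cdot)$ multiplies the mass by $a$. If also $\varphi\to\varphi(a^{1/3}\,\cdot)$ and $\sigma\to a^{2/3}\sigma$, both sides of \eqref{S} are multiplied by $a^{1/3}$. We may therefore ignore the normalization of the mass.

\subsection{Choice of the profile}
Fix a smooth, even, log-concave function $\chi$ that equals $1$ on $[-2,2]$ and is supported in $[-3,3]$. For $0<\delta<1$ and $E>0$, define
\[
b=b(E)=-\delta\log E,\qquad N_0(E)=e^{-\delta(\log E)^2/2},\qquad N=\chi(b)^2N_0,\qquad F(E)=\int_E^\infty r^{-3/2}N(r)\,dr .
\]
Let $\Psi$ solve $\Psi''=\varrho(\Psi)$ with $\Psi(0)=\Psi'(0)=0$. We shall prove \eqref{S} for small $\delta$. In this section, constants are independent of $\delta$, and $o(1)$ refers to $\delta\to0$.

Put $\cD=E\,d/dE$, $R=-\cD\bar\varrho=\bar\varrho-\varrho$ and $\beta=R/\bar\varrho\in(0,1]$. Direct integration gives
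\begin{gather}
\varrho(E)=2\sqrt2\int_1^\infty N(Er)\Big(1-\frac1r\Big)^{1/2}\frac{dr}r,\qquad
-\cD\varrho(E)=\sqrt2\int_1^\infty\frac{N(Er)\,dr}{r^{3/2}(r-1)^{1/2}},\label{rho}\\
R(E)=\int_0^1(-\cD\varrho)(Er)\,dr=\int_0^\infty N(Er)\,\mathcal K(r)\frac{dr}r,\qquad
\mathcal K(r)=\sqrt2\,r\int_{\max(1,r)}^\infty\frac{dy}{y^{5/2}(y-1)^{1/2}} .\label{R}
\end{gather}
The kernel $\mathcal K$ is comparable to $\min(r,1/r)$. For $|b|<1$ its Mellin transform is
\[
\mathfrak m(b):=\int_0^\infty r^b\,\mathcal K(r)\frac{dr}r=\frac{\sqrt2\,\mathrm B(1-b,\frac12)}{1+b},
\]
where $\mathrm B$ is the Beta function. Below, $b_\pm=\max(\pm b,0)$.

\begin{lemma}\label{lem:prof}
\emph{(a)} $\bar\varrho$ is log-concave as a function of $\log E$. In particular, $\beta$ is nondecreasing.

\emph{(b)} For all $E>0$, we have $N_0/R\le C\big((1-|b|)_++\sqrt\delta\big)$ and $|\cD\log R|\le C$.

\emph{(c)} $R/N_0\to\mathfrak m(b)$ and $\cD\log R\to b$, locally uniformly in $b\in(-1,1)$.

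\emph{(d)} $\beta-\min(1,b_-)\to0$, uniformly in $E>0$.
\end{lemma}

\begin{proof}
(a) In the variable $\log E$, the function $\bar\varrho$ is the convolution of $N$ with the reflections of the kernels $(1-e^{-l})^{1/2}\mathbf 1_{l>0}$ and $e^l\mathbf 1_{l<0}$. All three are log-concave, and convolution preserves log-concavity \cite{Prekopa}.

(b) We have
\begin{equation}\label{Nr}
N(Er)=\chi(b-\delta\log r)^2\,N_0(E)\,r^b\,e^{-\delta(\log r)^2/2}\le N_0(E)\,r^b .
\end{equation}
Hence
\[
C\,\frac R{N_0}\ge\int_0^\infty\chi(|b|-\delta l)^2\,e^{(|b|-1)l-\delta l^2/2}\,dl .
\]
Restricting the integral to $0\le l-(|b|-1)_+/\delta\le\delta^{-1/2}$ proves the first bound. In particular $N\le CR$.

Next, split the integral for $-\cD\varrho$ in \eqref{rho} at $r=2$. The part $r\ge2$ is at most $CR(E)$, by comparison with $\mathcal K$. For $1\le r\le2$ we have $N(Er)\le CR(Er)\le CR(E)$, by \eqref{R}. Thus $0\le-\cD\varrho\le CR$, and the second bound follows from $\cD R=-\cD\varrho-R$.

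(c) By \eqref{Nr} and dominated convergence, $R/N_0\to\mathfrak m(b)$ and $-\cD\varrho/N_0\to(1+b)\mathfrak m(b)$.

(d) Fix $b\in(-1,1)$ and write $1/\beta=\int_1^\infty\frac{R(Er)}{R(E)}\frac{dr}r$. The ratio tends to $r^b$, and $R(Er)\le\mathfrak m(b)N_0(E)r^b$ by \eqref{Nr}. Therefore $\beta\to b_-$, by dominated convergence if $b<0$ and by Fatou's lemma if $b\ge0$. Since $\beta$ is monotone with values in $(0,1]$, the convergence is uniform on the whole line.
\end{proof}

\subsection{Estimates on the orbits}
Label the orbits by $s=\log Z\in\R$, and define
\[
\varsigma(s,\theta)=\frac{|Q|}Z,\qquad c=-\partial_s\log\Omega^2,\qquad \Lambda=\Omega\Big(\frac Z{\Psi'(Z)}\Big)^{1/2},\qquad \kappa=\frac{2|F'(E)|\,Z^2\Psi'(Z)}{\Omega\,c}.
\]
When $\theta$ is uniformly distributed, $\varsigma$ has the density
\[
m(s,y)=\frac2\pi\,\frac{\Omega Z}{\sqrt{2(\Psi(Z)-\Psi(yZ))}},\qquad 0<y<1 .
\]

\begin{lemma}\label{lem:orb}
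The following hold uniformly in $s$, $\theta$ and $y$.

\emph{(a)} $0<c\le2$ and $\partial_s\log c\ge-o(1)$.

\emph{(b)} $m(s,y)\le\Lambda\,\frac2\pi(1-y^2)^{-1/2}$, with $\Lambda\le1.12$. Moreover $|\partial_s\varsigma|\le o(1)\,\varsigma$.

\emph{(c)} $\kappa\le C$, $\ \kappa\Lambda(1+c/\lambda)\le1.51+o(1)$, and $\partial_s\sqrt\kappa=o(1)$.
\end{lemma}

\begin{proof}
To prove uniform limits it suffices to argue along sequences $\delta\to0$, $E=E_\delta$, such that $b(E)$ tends to some $b_\infty\in[-\infty,\infty]$. By Lemma \ref{lem:prof}(d), $\beta(Er)\to\beta_\infty:=\min(1,(b_\infty)_-)$ locally uniformly in $r>0$. For $|r|\le1$, set
\[
e(r)=\big(\bar\varrho(E)/\bar\varrho(Er^2)\big)^{1/2}.
\]
Then $|r|\le e(r)\le1$ and $e(r)\to|r|^{\beta_\infty}$ for $r\ne0$. Introduce
\[
\alpha=\frac{Z\Psi'(Z)}E=2\int_0^1e(r)\,dr,\qquad a_0=\av{e(\sin\theta)},\qquad a_1=\Big\langle\frac{\beta(E\sin^2\theta)}{\beta(E)}\,e(\sin\theta)\Big\rangle .
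\]
We have $1\le\alpha\le2$. By Lemma \ref{lem:prof}(a,b), $C^{-1}\le a_1\le a_0\le1$. From \eqref{ZOmega} we obtain
\begin{equation}\label{formulas}
\partial_s=\alpha\cD,\qquad \Omega=\frac{\sqrt{\bar\varrho}}{a_0},\qquad c=\frac{\alpha\beta a_1}{a_0},\qquad
\kappa=\chi(b)^2\kappa_0,\quad\kappa_0:=\frac{\sqrt2\,\alpha\,a_0^2\,N_0}{a_1R}.
\end{equation}
In particular $0<c\le2$, $\ \alpha\to2/(1+\beta_\infty)$ and $c\to2\beta_\infty/(1+\beta_\infty)$. Also,
\begin{equation}\label{dZ}
\frac{d(Z\Psi'(Z))}{dE}=1+\frac{Z\Psi''(Z)}{\Psi'(Z)}=1+\frac{\alpha(1-\beta)}2\longrightarrow\frac2{1+\beta_\infty}.
\end{equation}

(a) By Lemma \ref{lem:prof}(a) and \eqref{ZOmega}, $\Omega^{-1}$ is an average of log-convex functions of $\log E$, so it is log-convex. Thus $c/\alpha=-2\cD\log\Omega$ is nondecreasing. It follows that $\partial_s\log c\ge\partial_s\log\alpha=1+\alpha(1-\beta)/2-\alpha$, which tends to $0$.

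(b) The function $\Psi'(q)/q$ is nonincreasing on $(0,\infty)$, and $\Psi$ is convex. Therefore
\[
Z\Psi'(Z)(1-y^2)\le2(\Psi(Z)-\Psi(yZ))\le2Z\Psi'(Z)(1-y).
\]
The left inequality gives the bound on $m$. The right one, together with $\int m\,dy=1$, gives $\Lambda\le\pi/(2\sqrt2)<1.12$. Next,
\[
\partial_s\log m=1-\frac c2-\frac12\,\frac{Z\Psi'(Z)-yZ\Psi'(yZ)}{\Psi(Z)-\Psi(yZ)} .
\]
The last quotient is the mean of the bounded function in \eqref{dZ} over the energies in $[\Psi(yZ),E]$. It tends to $2/(1+\beta_\infty)$ uniformly in $y$, so $\partial_s\log m=o(1)$. For $0\le\theta\le\pi/2$ we have $2\theta/\pi=\int_0^\varsigma m\,dy$, and $m$ increases with $y$. Differentiation in $s$ gives $m(s,\varsigma)|\partial_s\varsigma|\le o(1)\,\varsigma\,m(s,\varsigma)$. The other values of $\theta$ follow by symmetry.

(c) By Lemma \ref{lem:prof}(b), $\kappa_0$ is bounded, and $\kappa_0\to0$ if $|b_\infty|\ge1$. The logarithmic $\cD$-derivatives of the integrands in $\alpha$, $a_0$ and $a_1$ are linear combinations of
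\[
\beta(Er^2)-\beta(E)\qquad\text{and}\qquad(\cD\log R)(Er^2)-(\cD\log R)(E).
\]
These are bounded, and they tend to $0$ for each $r\neq0$ if $|b_\infty|<1$. Furthermore, $\cD\log(N_0/R)=b-\cD\log R$. Hence $\partial_s\log\kappa_0$ is bounded for $|b|\le3$ and tends to $0$ if $|b_\infty|<1$. Since $\partial_s\chi(b)=O(\delta)$, we get $\partial_s\sqrt\kappa\to0$ in every case.

It remains to bound the limit of $\kappa\Lambda(1+c/\lambda)$ when $|b_\infty|<1$. In that case Lemma \ref{lem:prof}(c,d) gives
\[
a_0\to\av{|\sin\theta|^{\beta_\infty}},\qquad a_1\to\av{|\sin\theta|^{2(b_\infty)_++\beta_\infty}} .
\]
If $b_\infty\ge0$, then $c\to0$ and $\Lambda=\sqrt{\alpha/2}/a_0\to1$. By \eqref{formulas} and Lemma \ref{lem:num}(b),
\[
\kappa\to\frac{2\pi(1+b_\infty)}{\mathrm B(1-b_\infty,\frac12)\,\mathrm B(\frac12+b_\infty,\frac12)}=\kappa_*(b_\infty)\le1.51 .
\]
If $b_\infty<0$, then $a_0/a_1\to1$. Using $\mathrm B(1+\beta_\infty,\frac12)=2\int_0^1(1-y^2)^{\beta_\infty}dy\ge2/(1+\beta_\infty)$, we find $\lim\kappa\le1-\beta_\infty$. The limit in question is then at most $1.12\,(1-\beta_\infty)(1+\frac54\beta_\infty)\le1.4$.
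\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $\varphi$ be even, and write $\varphi(q)-\varphi(0)=|q|^{1/2}u(\log|q|)$. By Hardy's inequality $u\in H^1(\R)$, and
\begin{equation}\label{hardy}
\int_\R|\varphi'|^2dq=2\int\big(|u'|^2+\tfrac14|u|^2\big)ds .
\end{equation}
Let $G(s,\theta)=\varsigma^{1/2}u(s+\log\varsigma)$, with Fourier coefficients $G_n(s)$. For $n\ne0$ we have $\varphi_n=Z^{1/2}G_n$ and $G_{-n}=G_n$. Pairing $n$ with $-n$ in \eqref{resp}, and using $|\mu'|\,dJ=|F'|\,Z\Psi'(Z)\,ds$, we get
\[
\mathcal R(\sigma;\varphi)=\sum_{n\ge1}r_n(\sigma),\qquad r_n(\sigma)=2\pi\int|W_n|^2\frac{c\,\Omega^2}{\Omega^2+\sigma^2/n^2}\,ds,\qquad W_n=\sqrt\kappa\,G_n .
\]
Each $W_n$ is a compactly supported $H^1$ function. So $r_n$ is a Cauchy integral with H\"older density, which extends continuously to $\re\sigma\ge0$ and vanishes at infinity. On the imaginary axis,
\[
\re r_n=2\pi\,\mathrm{p.v.}\!\int|W_n|^2k_\nu\,ds,\qquad k_\nu=\frac{c\,\Omega^2}{\Omega^2-\nu},\qquad \nu=\frac{|\sigma|^2}{n^2}.
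\]

The frequency decreases from $\Omega_0=\varrho(0)^{1/2}$ to $0$ as $s$ runs over $\R$. If $\nu=0$ or $\nu\ge\Omega_0^2$, then $k_\nu\le c$. Otherwise $\nu=\Omega(s_0)^2$ for some $s_0$, and
\[
k_\nu(s)=\frac{c(s)}{1-e^{-X}},\qquad X=\int_s^{s_0}c\,ds' .
\]
By Lemma \ref{lem:orb}(a), there is $0<\delta'=o(1)$ with $\partial_s\log c\ge-\delta'$. This gives $X/c(s)\ge(1-e^{-\delta'(s_0-s)})/\delta'$, and both sides have the sign of $s_0-s$. Applying twice the inequality $(1-e^{-y})^{-1}\le1+1/y$, valid for all $y\ne0$, we obtain
\[
k_\nu(s)\le\frac1{s_0-s}+c(s)+\delta' .
\]
By Lemma \ref{lem:pv} and the maximum principle, for all $\re\sigma\ge0$,
\[
\re r_n(\sigma)\le2\pi\int\big((\lambda+c+\delta')|W_n|^2+\lambda^{-1}|W_n'|^2\big)ds .
\]
Summing over $n\ge1$ yields
\[
\re\mathcal R\le\pi\int\Big((\lambda+c+\delta')\,\kappa\Var G+\lambda^{-1}\Var\partial_s(\sqrt\kappa\,G)\Big)ds .
\]

By Lemma \ref{lem:orb}(b,c), $\partial_s(\sqrt\kappa\,G)$ differs from $\sqrt\kappa\,\varsigma^{1/2}u'(s+\log\varsigma)$ by at most $o(1)\,\varsigma^{1/2}(|u|+|u'|)(s+\log\varsigma)$. The bound on $m$ shows that this error has $L^2(ds\,d\theta)$ norm $o(1)\|u\|_{H^1}$.

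A variance is the least mean square distance to a constant, and $\frac2\pi(1-y^2)^{-1/2}$ is the density of $|\sin\theta|$. Thus the bound on $m$ also gives $\Var\zeta(\varsigma)\le\Lambda\Var\zeta(|\sin\theta|)$ for any function $\zeta$. With Lemma \ref{lem:orb}(c), Lemma \ref{lem:num}(a) and \eqref{hardy}, we conclude that
\[
\re\mathcal R\le1.51\,\pi\big(\lambda\mathcal V[u]+\lambda^{-1}\mathcal V[u']\big)+o(1)\|u\|_{H^1}^2\le\big(1.51\cdot0.66+o(1)\big)\int|\varphi'|^2dq .
\]
Since $1.51\cdot0.66=0.9966<1$, the theorem follows by fixing $\delta$ small.\qed

\section{Approximate solutions of high order}\label{sec:app}
From now on the slab and $\bar f$ are as in Theorem \ref{thm2}, and constants may depend on them. A family of functions is \emph{regular} if it is jointly smooth in all its variables and in $\eps\in[0,\eps_0]$. We write $O(\eps^m)$ for $\eps^m$ times a regular family. If $f$ is regular with support in a fixed compact set, then \eqref{pot} shows that $U[f]$ and $\psi[f]$ are regular, and that $\psi[f]=\frac12|q|*\rho[f]+O(\eps^2)$.

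Let $\cT^*_t(x,v,q,p)=(x,v,\Sigma^{-1/3}q,\Sigma^{1/3}p)$, so that $f^0\circ\cT^*=\bar f\mu$. Set $\cO=\{|v|\le R_0,\ J\le R_0\}$. We choose $R_0>\max\mathcal J$ so large that
\begin{equation}\label{R0}
J\le R_0-2\qquad\text{and}\qquad|v|+T\|\nabla\bar U\|_\infty\le R_0-2
\end{equation}
at all points whose image under $\cT^*_0$ lies within distance $2$ of $\supp f^0(0)$.

\begin{proposition}\label{prop:app}
Let $M\ge2$. There are regular canonical, hence volume-preserving, maps $\cT_t$ of phase space, and regular even functions $H^a$ and $f^a\ge0$, with the following properties.
\begin{enumerate}
\item[(i)] $\cT=\cT^*+O(\eps)$. The $x$-component of $\cT$ is $x+O(\eps^4)$, and its $v$-component is $v+O(\eps^3)$.
\item[(ii)] $\cT$ maps the trajectories of an invariant Hamiltonian
\[
K=\tfrac12|v|^2+U(t,x)+\eps^2k(t,x,v,J),\qquad U=\bar U+O(\eps^2),\qquad\partial_Jk=\Sigma^{2/3}\Omega(J)+O(\eps),
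\]
to the trajectories of $H^a$.
\item[(iii)] $\partial_tf^a+\{f^a,H^a\}=0$. The function $\tilde f=f^a\circ\cT$ is invariant and supported in the interior of $\cO$, and $\tilde f=\bar f\mu+O(\eps^2)$. The mass of $f^a$ is that of $\bar f$, and $\iint f^a\,dq\,dp=\bar f+O(\eps^2)$.
\item[(iv)] $H[f^a]-H^a=O(\eps^{M+1})$ in a neighbourhood of $\cT_t(\cO)$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Normal form for a given potential}
Consider a trial Hamiltonian
\[
H=\tfrac12|v|^2+U(t,x)+\eps^2\big(\tfrac12p^2+\psi(t,x,q)\big),
\]
where $U$ and $\psi$ are polynomials in $\eps$ with smooth coefficients, and $\psi$ is even. Their constant terms are $\bar U$ and
\[
\psi^0=\tfrac12|q|*\rho[f^0]=\Sigma^{2/3}\big(\Psi(\Sigma^{1/3}q)+c_0\big),\qquad c_0=\tfrac12\int|q|\Psi''\,dq .
\]
Let $\phi^r$ be the Hamiltonian flow of a function $S$ at frozen $t$. The change of variables $\phi^1$ replaces $H$ by $H\circ\phi^1-\int_0^1\partial_tS\circ\phi^r\,dr$. We take $\cT=\cT^{(0)}\circ\dots\circ\cT^{(M)}$, where $\cT^{(j)}$ is generated in this way by $\eps^{3+j}S_j$.

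First let $S_0=-\frac13qp\log\Sigma$. Then $\cT^{(0)}$ is $\cT^*$ followed by the shift $v\mapsto v+\frac13\eps^3qp\,\nabla\log\Sigma$. The new Hamiltonian is
\[
\tfrac12|v|^2+U+\eps^2\Sigma^{2/3}(h+c_0)+O(\eps^3).
\]
For $j\ge1$, suppose that near $\cO$ the Hamiltonian is invariant up to $\eps^{2+j}r_j+O(\eps^{3+j})$. The map $\cT^{(j)}$ moves $(q,p)$ by $O(\eps^j)$ and $(x,v)$ by $O(\eps^{3+j})$. It therefore adds $-\eps^{2+j}\Sigma^{2/3}\Omega\,\partial_\theta S_j+O(\eps^{3+j})$ to the Hamiltonian. We choose
\[
S_j=\frac1{2\pi\Sigma^{2/3}\Omega}\int_0^{2\pi}\theta'\,r_j^\times(\theta+\theta')\,d\theta',
\]
which is smooth also at $J=0$, and which leaves only $\av{r_j}$ at order $\eps^{2+j}$. We multiply $S_j$ and $\av{r_j}$ by a fixed compactly supported invariant cutoff equal to $1$ near $\cO$, so that all flows are global. All these functions are even.

Put $k=\Sigma^{2/3}(h+c_0)+\sum_{j=1}^M\eps^j\av{r_j}$, and define $K$ by the formula in (ii). Let $H^a$ be the Hamiltonian that $\cT$ transforms exactly into $K$. Then $H^a-H=O(\eps^{M+3})$ near $\cT_t(\cO)$. Finally, solve
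\[
\partial_t\tilde f+\{\tilde f,K\}_\parallel=0,\qquad\tilde f(0)=\bar f(0)\mu,
\]
with $(q,p)$ as a parameter, and set $f^a=\tilde f\circ\cT^{-1}$. The function $\tilde f$ is regular and invariant, so $\{\tilde f,K\}_\perp=0$.

Assume that $U=\bar U+O(\eps^2)$. Then $\tilde f=\bar f\mu+O(\eps^2)$, and its support lies in the interior of $\cO$ by \eqref{R0}. The map $\cT$ preserves volume and moves $(x,v)$ by $O(\eps^3)$. Testing against smooth functions of $(x,v)$ shows that the Taylor coefficients in $\eps$ of $\iint f^a\,dq\,dp$ and $\iint\tilde f\,dq\,dp$ agree up to order two. Thus (i)--(iii) hold for every such trial potential.

\subsection{Iterative scheme}
To obtain (iv), we must arrange that $U[f^a]-U$ and $\psi[f^a]-\psi$ are $O(\eps^{M+1})$. For $(U,\psi)=(\bar U,\psi^0)$ they are $O(\eps^2)$ and $O(\eps)$, respectively. Suppose that, for some $1\le m\le M$,
\[
U[f^a]-U=\eps^me_1(t,x)+O(\eps^{m+1}),\qquad\psi[f^a]-\psi=\eps^me_2(t,x,q)+O(\eps^{m+1}).
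\]
We add $\eps^mU_m(t,x)$ to $U$ and $\eps^m\psi_m(t,x,\Sigma^{1/3}q)$ to $\psi$, and compute the effect on $f^a$.

The maps $\cT^{(j)}$ move $x$ by $O(\eps^4)$. Hence $r_j$ and $S_j$ are unchanged for $j<m$, while $r_m$ increases by $\psi_m$ and $\partial_\theta S_m$ increases by $\psi_m^\times/(\Sigma^{2/3}\Omega)$. The maps $\cT^{(j)}$ with $j>m$ change by $O(\eps^{m+1})$, and $K$ changes by $\eps^mU_m+O(\eps^{m+2})$. Since $\mu'=F'\Omega$, the change in $f^a\circ\cT^*$ is
\begin{equation}\label{change}
\eps^m\big(f_m\,\mu+\Sigma^{-2/3}\bar f\,F'(h)\,\psi_m^\times\big)+O(\eps^{m+1}),
\end{equation}
where $f_m(t,x,v)$ solves
\begin{equation}\label{linflat}
\partial_tf_m+v\cdot\nabla_xf_m-\nabla\bar U\cdot\nabla_vf_m=\nabla U_m\cdot\nabla_v\bar f,\qquad f_m(0)=0 .
\end{equation}

\medskip\noindent\underline{\emph{Horizontal equation}}: The second term in \eqref{change} has zero integral in $(q,p)$. So the first error improves by one order if
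\[
U_m=e_1-\tfrac12(-\Delta_x)^{-1/2}\int f_m\,dv .
\]
The operator $\nabla(-\Delta_x)^{-1/2}$ is bounded on every $H^s$. With this choice of $U_m$, equation \eqref{linflat} is solved on $[0,T]$ by Picard iteration, and $f_m$ is smooth and compactly supported. For $m=1$ we have $e_1=0$, so $U_1=0$. The condition $U=\bar U+O(\eps^2)$ is therefore preserved.

\medskip\noindent\underline{\emph{Vertical equation}}: For even $\varphi(q)$, define
\[
\mathcal A\varphi=\tfrac12|q|*\int F'(h)\,\varphi^\times\,dp .
\]
In the variable $\Sigma^{1/3}q$, the powers of $\Sigma$ cancel, and the second term of \eqref{change} contributes $\eps^m\mathcal A\psi_m$ to $\psi[f^a]$. So the second error improves by one order if
\[
\psi_m-\mathcal A\psi_m=e_3 .
\]
Here $e_3$ is a known smooth even function, made of $e_2$ and the contribution of $f_m\mu$.

The density $\int F'\varphi^\times dp$ has compact support and zero integral, so $(\mathcal A\varphi)'$ has compact support. Consider the Hilbert space of real even functions modulo constants, with norm $\|\varphi'\|$. On this space $\mathcal A$ is symmetric, and letting $\sigma\to0$ in \eqref{S} gives
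\[
0\le\int(\mathcal A\varphi)'\varphi'\,dq=\iint|F'(h)|\,|\varphi^\times|^2dq\,dp=\mathcal R(0;\varphi)\le\gamma\|\varphi'\|^2 .
\]
We can thus solve $\varphi-\mathcal A\varphi=\mathcal Ae_3$ in that space. As $\mathcal A$ annihilates constants, $\psi_m=e_3+\mathcal A(e_3+\varphi)$ solves the vertical equation exactly. It is smooth in $q$ because $\mathcal A$ maps $C^j$ to $C^{j+2}$. It is smooth in $(t,x)$ because $\mathcal A$ does not depend on these variables.

After $M$ steps we obtain (iv), which completes the proof of Proposition \ref{prop:app}.\qed

\section{Derivation of the flat system in the razor-thin limit}\label{sec:der}

\subsection{A priori estimate for the linearized system}
\begin{proposition}\label{prop:lin}
Let $T'\le T$. Let $g$ be real, even and $C^1$ for $0\le t\le T'$, with $\int g(t)=0$ and $\supp g(t)\subset\cT_t(\cO)$. Set
\[
\mathcal E=\partial_tg+\{g,H^a\}+\{f^a,\Phi[g]\},\qquad D=\|g(0)\|+\int_0^{T'}\|\mathcal E\|\,dt .
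\]
For small $\eps$ we have $\sup_{t\le T'}\|g(t)\|\le C\eps^{-2}D$, with $C$ independent of $\eps$ and $T'$.
\end{proposition}

\begin{proof}
Let $\cO'$ be a larger set of the same form as $\cO$, containing a fixed neighbourhood of all trajectories of $K$ that meet $\cO$. Let $\Pi=\T^2\times(-q_0,q_0)$ contain a neighbourhood of the $(x,q)$-projections of the sets $\cT_t(\cO')$. A tilde denotes composition with $\cT_t$.

\medskip\noindent\underline{\emph{Estimates on the field}}: Let $\varphi$ be $\eps^{-2}\Phi[g]$ minus its mean over $\Pi$. It is even in $q$ and solves $(\partial_q^2+\eps^4\Delta_x)\varphi=\rho[g]$. Since $g$ has zero mass,
\begin{equation}\label{energy}
\cN(t)^2:=\int_{\T^2\times\R}\big(|\partial_q\varphi|^2+\eps^4|\nabla_x\varphi|^2\big)dx\,dq=-\int\tilde g\,\tilde\varphi .
\end{equation}
For a Fourier mode $k\ne0$,
\[
2\eps^2|k|\sup_q|\hat\varphi(k,q)|^2\le2\eps^2|k|\,\|\hat\varphi\|\,\|\partial_q\hat\varphi\|\le\|\partial_q\hat\varphi\|^2+\eps^4|k|^2\|\hat\varphi\|^2 .
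\]
With Poincar\'e's inequality for the zero mode, this gives $\eps\|\varphi\|_{H^{1/2}(\Pi)}\le C\cN$. The map $\varphi\mapsto\tilde\varphi$ is uniformly bounded from $H^s(\Pi)$ to $H^s(\cO')$ for $s=0$ and $s=1$, hence also for $s=\frac12$. By the chain rule and Proposition \ref{prop:app}(i), we get on $\cO'$
\begin{equation}\label{field}
\|\nabla_{q,p}\tilde\varphi\|+\|\tilde\varphi^\times\|+\eps^2\|\nabla_{x,v}\tilde\varphi\|+\eps\|\tilde\varphi\|_{H^{1/2}}\le C\cN .
\end{equation}

\medskip\noindent\underline{\emph{Splitting of the source}}: Fix $I=[t_0,t_1]\subset[0,T']$ of length at most $\ell$, where $\ell$ is a small constant to be chosen. Let $\mathcal U(t,s)$ be the unitary propagator of $\partial_t+\{\cdot,K\}$. It commutes with $\av\cdot$. The function $f^\sharp(t)=\mathcal U(t,t_0)\bar f(t_0)$ is invariant and equals $\bar f(t)+O(\eps^2)$. We have
\[
\partial_t\tilde g+\{\tilde g,K\}=-\eps^2\{\tilde f,\tilde\varphi\}+\tilde{\mathcal E}=P_0+P_1+P_2+\tilde{\mathcal E},
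\]
where
\begin{gather*}
P_0=\eps^{-1}f^\sharp\mu'\,\partial_\theta\tilde\varphi,\qquad
P_1=\eps^{-1}(\partial_J\tilde f-f^\sharp\mu')\,\partial_\theta\tilde\varphi-\eps^2\{\tilde f,\tilde\varphi^\times\}_\parallel,\qquad
P_2=-\eps^2\{\tilde f,\av{\tilde\varphi}\}_\parallel .
\end{gather*}
We insert Duhamel's formula for $\tilde g$ into \eqref{energy} and estimate each contribution with \eqref{field}.

\medskip\noindent\underline{\emph{Estimates on the regular terms}}: The datum and $\tilde{\mathcal E}$ contribute at most $C\eps^{-1}D\,\cN(t)$.

Since $\partial_J\tilde f-f^\sharp\mu'=O(\eps^2)$, we have $\|P_1(s)\|\le C\cN(s)$. Also $\av{P_1}=0$, so $\mathcal U(t,s)P_1(s)$ is paired only with $\tilde\varphi^\times(t)$, whose norm is at most $C\cN(t)$.

The term $P_2$ is invariant, and $\|P_2(s)\|_{H^{-1/2}}\le C\eps\cN(s)$. On invariant functions, $\mathcal U$ is composition with the horizontal part of the flow. This part is regular, so $\mathcal U$ is uniformly bounded on such functions in $H^{\pm1/2}$. We pair the result with $\tilde\varphi(t)$, whose $H^{1/2}$ norm is at most $C\eps^{-1}\cN(t)$.

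Altogether,
\begin{equation}\label{duh}
\cN(t)^2\le\mathcal M(t)+C\cN(t)\Big(\eps^{-1}D+\int_0^t\cN\,ds\Big),\qquad
\mathcal M(t)=-\int_0^t\!\!\int\big(\mathcal U(t,s)P_0(s)\big)\,\tilde\varphi(t)\,ds .
\end{equation}

\medskip\noindent\underline{\emph{Estimate on the singular term}}: Label the trajectories of $K$ by their coordinates $(y,J,\theta)$ at time $t_0$, where $y=(x,v)$. Only $y\in\supp\bar f(t_0)$ and $J\in\mathcal J$ matter, and we restrict to this set. Let $\bar Y=(\bar X,\bar V)(t;y)$ be the characteristic of \eqref{flat} with $\bar Y(t_0)=y$, and put
\[
\Sigma_y(t)=\Sigma(t,\bar X(t;y)),\qquad\tau(t;y)=\eps^{-1}\int_{t_0}^t\Sigma_y^{2/3}\,ds .
\]
Along a trajectory, $\dot J=0$ and $\dot\theta=\eps^{-1}\partial_Jk$. By Proposition \ref{prop:app}(ii), its position at time $t$ is $(Y,J,\theta+\Omega(J)\tau+\vartheta)$, where $Y$ and $\vartheta$ depend only on $(t,y,J)$ and satisfy
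\begin{equation}\label{Y}
\eps^{-2}\|Y-\bar Y\|_{C^1_{y,J}}+\|\vartheta\|_{C^1_{y,J}}\le C|t-t_0| .
\end{equation}
Define the volume-preserving maps $\Xi_1=\cT_t(Y,J,\theta+\vartheta)$ and $\Xi_0=\cT^*_t(\bar Y,J,\theta)$, and the functions
\[
a=\varphi(t)\circ\Xi_1,\qquad a^0=\varphi(t)\circ\Xi_0=\varphi\big(t,\bar X,\Sigma_y^{-1/3}Q(J,\theta)\big).
\]
Since $|\partial_JY|\le C\eps^2$, estimates \eqref{field} and \eqref{Y} give, in $L^2(dy\,dJ\,d\theta)$,
\begin{equation}\label{a1}
\|a^\times\|+\|\partial_Ja\|+\|(a^0)^\times\|+\|\partial_Ja^0\|\le C\cN(t),\qquad 0\le t\le T' .
\end{equation}
For $t\in I$, the maps $\Xi_1$ and $\Xi_0$ differ by at most $C(\ell+\eps)$ in $C^1$, and their $x$-components differ by at most $C\eps^2(\ell+\eps)$. If $\ell+\eps$ is small, the maps $\Xi_0+r(\Xi_1-\Xi_0)$, $0\le r\le1$, are therefore injective with Jacobian at least $1/2$. Integrating $\nabla\varphi$ along these segments yields
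\begin{equation}\label{a2}
\|a-a^0\|\le C(\ell+\eps)\,\cN(t),\qquad t\in I .
\end{equation}

For fixed $y$, regard $A=\Sigma_y^{-2/3}a$ and $A^0=\Sigma_y^{-2/3}a^0$ as functions of $(\tau,J,\theta)$. A subscript $I$ or $-$ indicates multiplication by the indicator of $t\in I$ or of $t\in[0,t_0]$. Likewise, $\cN_I$ and $\cN_-$ are the norms of $\cN$ in $L^2(I)$ and $L^2(0,t_0)$. Along a trajectory we have $f^\sharp=\bar f(t_0,y)$ and $\tilde\varphi=a(t,y,J,\theta+\Omega\tau)$. Since $dt=\eps\Sigma_y^{-2/3}d\tau$ and $\mu'\le0$,
\[
\int_I\mathcal M\,dt=\eps\int\bar f(t_0,y)\,\cB(A_-+A_I,A_I)\,dy .
\]
We decompose
\[
\cB(A_-+A_I,A_I)=\cB(A^0_I,A^0_I)+\cB(A_I-A^0_I,A_I)+\cB(A^0_I,A_I-A^0_I)+\cB(A_-,A_I).
\]
By Lemma \ref{lem:B}(a), H\"older's inequality in $y$, \eqref{a1} and \eqref{a2}, the last three terms contribute at most $C(\ell+\eps)^{1/2}\cN_I^2+C\cN_-\cN_I$.

To the first term we apply Lemma \ref{lem:B}(b), with $u(\tau,q)=\mathbf 1_I(t)\,\Sigma_y^{-2/3}\varphi(t,\bar X,\Sigma_y^{-1/3}q)$. This gives
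\[
\eps\,\cB(A^0_I,A^0_I)\le\gamma\int_I\frac1{\Sigma(t,\bar X)}\int_\R|\partial_q\varphi(t,\bar X,q)|^2\,dq\,dt .
\]
The map $y\mapsto\bar X(t;y)$ pushes $\bar f(t_0,y)\,dy$ forward to $\Sigma(t,x)\,dx$. The factors $\Sigma$ cancel exactly, and the first term contributes at most $\gamma\cN_I^2$.

\medskip\noindent\underline{\emph{Conclusion}}: Integrating \eqref{duh} over $I$, we arrive at
\[
\cN_I^2\le\big(\gamma+C(\ell+\eps)^{1/2}\big)\cN_I^2+C\big(\cN_-+\eps^{-1}D\big)\cN_I .
\]
Because $\gamma<1$, we can fix $\ell$, independently of $\eps$, so that $\cN_I\le C(\cN_-+\eps^{-1}D)$ for small $\eps$. Iterating over at most $T/\ell+1$ consecutive intervals gives $\|\cN\|_{L^2(0,T')}\le C\eps^{-1}D$. Finally, $\|\eps^2\{\tilde f,\tilde\varphi\}\|\le C\eps^{-1}\cN$ by \eqref{field}. Duhamel's formula then gives $\|g(t)\|\le C\eps^{-2}D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
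Apply Proposition \ref{prop:app} with $M=200$, and set $f^\eps_*=f^a(0)$. Write $C^{3/2}$ for the H\"older space $C^{1,1/2}$. For $g$ supported in a fixed compact set,
\begin{equation}\label{ell}
\|\nabla_{x,q}\Phi[g]\|_{L^2(\Pi)}\le C\|g\|,\qquad\|\nabla_{x,q}\Phi[g]\|_{C^2}\le C\eps^{-5}\|g\|_{C^{3/2}} .
\end{equation}
The first bound follows from \eqref{pot}. The second is the Schauder estimate in the variables $(x,z)$, applied to the density $\eps^{-2}\rho[g](x,z/\eps^2)$.

For fixed $\eps$, the standard iteration along characteristics (see \cite{Rein07}) and \eqref{ell} give a unique local $C^2$ solution $f^\eps$. It extends as long as its support and its $C^2$ norm remain bounded, and it is smooth if its datum is. By uniqueness it is even. Hence $g=f^\eps-f^a$ is even and has zero mass.

Let $[0,T']\subset[0,T]$ be an interval on which
\begin{equation}\label{boot}
\|g(t)\|_{C^{3/2}}\le\eps^{16},\qquad\supp f^\eps(t)\subset\cT_t(\cO).
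\end{equation}
Both conditions hold with room to spare at $t=0$. We show that they improve on $[0,T']$.

\medskip\noindent\underline{\emph{Support and high norm}}: Let $\mathcal S_t$ be the flow of $H^a$. Up to the regular maps $\cT$, it consists of a regular horizontal motion and a rotation by the angle $\eps^{-1}\int\partial_Jk\,dt$. On compact sets, the derivatives of order $j$ of $\mathcal S_t$ and $\mathcal S_t^{-1}$ are therefore bounded by $C\eps^{-j}$.

Put $e^a=H[f^a]-H^a$. By \eqref{ell}, \eqref{boot} and Proposition \ref{prop:app}(iv), the Hamiltonian vector field $\mathcal X$ of $\Phi[g]+e^a$ has $C^2$ norm at most $C\eps^8$ on $\cT_t(\cO)$. The function $f^\eps(t)\circ\mathcal S_t$ is transported by $(\nabla\mathcal S_t^{-1}\,\mathcal X)\circ\mathcal S_t$. On the support of that function, this field has $C^2$ norm at most $C\eps^{-5}\eps^8=C\eps^3$.

So $f^\eps(t)\circ\mathcal S_t$ is bounded in $C^2$, and its support moves by at most $C\eps^3$. The flow of $K$ preserves $J$ and changes $v$ by at most $T\|\nabla\bar U\|_\infty+C\eps^2$. In view of \eqref{R0},
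\begin{equation}\label{high}
\|g(t)\|_{C^2}\le C\eps^{-2},\qquad\supp f^\eps(t)\subset\cT_t\big(\{|v|\le R_0-1,\ J\le R_0-1\}\big).
\end{equation}

\medskip\noindent\underline{\emph{Low norm}}: Proposition \ref{prop:lin} applies to $g$, with $\mathcal E=-\{g,\Phi[g]\}-\{f^\eps,e^a\}$. By \eqref{ell} and \eqref{boot}, $\|\mathcal E\|\le C\eps^{13}\|g\|+C\eps^{198}$. Therefore
\[
\sup_{t\le T'}\|g\|\le C\eps^{11}\sup_{t\le T'}\|g\|+C\eps^{196},
\]
and so $\|g\|\le C\eps^{196}$. Interpolation in dimension six and \eqref{high} give
\[
\|g\|_{C^{3/2}}\le C\|g\|^{1/10}\|g\|_{C^2}^{9/10}\le C\eps^{17}.
\]
For small $\eps$, this and \eqref{high} strictly improve \eqref{boot}. By continuity, the solution exists and satisfies \eqref{boot} on $[0,T]$. The estimates \eqref{conv} now follow from Proposition \ref{prop:app}(i,iii).\qed

\subsection{Proof of Corollary \ref{cor}}
For large $L$, view $\bar f$ as a function on the torus of period $L$, and let $U_L[\cdot]$ be the flat potential on that torus. The Riesz transforms have norm at most one on each $H^s$, for every $L$. Hence $\nabla U_L[\bar f]$ is bounded in every $H^s$, uniformly in $L$. Its Fourier series is a Riemann sum for the Fourier integral of $\nabla\bar U$. It thus converges to $\nabla\bar U$ locally uniformly, with all its $x$-derivatives and uniformly in $t$.

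Let $C_0=1+\sup_L\|\nabla U_L[\bar f]\|_\infty$. Choose $0\le\chi_0\in C_c^\infty(\R^2)$ equal to $1$ for $|v|\le1+C_0T$, and let $\bar f_L$ solve the periodic system \eqref{flat} with datum $\bar f(0)+L^{-3}\chi_0(v)$. The difference $g=\bar f_L-\bar f$ satisfies
\[
\partial_tg+v\cdot\nabla_xg-\nabla U_L[\bar f+g]\cdot\nabla_vg=\big(\nabla U_L[g]+\nabla U_L[\bar f]-\nabla\bar U\big)\cdot\nabla_v\bar f,
\]
and $\|g(0)\|_{H^4}\le CL^{-2}$. As long as the force is bounded by $C_0$, the velocity support stays in a fixed ball. The usual energy estimate in dimension four then gives
\[
\frac d{dt}\|g\|_{H^4}\le C(1+\|g\|_{H^4})\|g\|_{H^4}+o(1)\qquad(L\to\infty),
\]
with $C$ independent of $L$. The same estimate and its higher-order versions give local existence and propagate smoothness. Hence, for large $L$, the solution $\bar f_L$ is smooth on $[0,T]$, its force is bounded by $C_0$, and $g\to0$ in $C([0,T];H^4)$.

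Following the characteristics backwards, we find $\bar f_L\ge L^{-3}$ for $|v|\le1$. So the surface density of $\bar f_L$ is positive. Moreover, $\bar f_L\ge0$ converges uniformly to $\bar f$, and its mass exceeds that of $\bar f$ by $O(L^{-1})$. It follows that $\bar f_L\to\bar f$ in $L^1$ of the period cell, uniformly in $t$.

Take any sequence $L_j\to\infty$ and apply Theorem \ref{thm2} to $\bar f_{L_j}$, with datum $f_*^{\eps_j}$. Choose $\eps_j$ so small that the solution is supported in $\{|z|+|w|\le1/j\}$ and its $(x,v)$-marginal is within $1/j$ of $\bar f_{L_j}$ in $L^1$. These solutions have the required property.\qed

\appendix
\section{Proofs of Lemmas \ref{lem:pv}, \ref{lem:num} and \ref{lem:B}}
Hats denote unitary Fourier transforms on $\R$.

\begin{proof}[Proof of Lemma \ref{lem:pv}]
By translation and density, we may assume that $s_0=0$ and that $W$ is a Schwartz function. Then
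\[
\mathrm{p.v.}\!\int\frac{|W|^2}s\,ds=\frac\ii2\iint\hat W(\xi)\,\overline{\hat W(\xi')}\,\sgn(\xi-\xi')\,d\xi\,d\xi' .
\]
Substitute $\xi=\lambda\tan r$ and set $V(r)=(\lambda+\xi^2/\lambda)\hat W(\xi)$. The right-hand side becomes the quadratic form of the kernel $\frac\ii2\sgn(r-r')$ on $L^2(-\frac\pi2,\frac\pi2)$, evaluated at $V$. We have $\|V\|^2=\lambda\|W\|^2+\lambda^{-1}\|W'\|^2$. The functions $e^{\ii mr}$ with $m$ odd form an orthogonal basis of eigenfunctions of this kernel, with eigenvalues $1/m$. Its norm is therefore one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:num}]
(a) By Plancherel's theorem, $\pi\mathcal V[u]=2\int V(\xi)|\hat u(\xi)|^2d\xi$, where
\[
V(\xi)=\frac\pi2\Big(\av{|\sin\theta|}-\big|\av{|\sin\theta|^{1/2+\ii\xi}}\big|^2\Big)
=1-\frac12\left|\frac{\Gamma(\frac34+\frac{\ii\xi}2)}{\Gamma(\frac54+\frac{\ii\xi}2)}\right|^2 .
\]
We use the product formula $|\Gamma(a+\ii y)|^2=\Gamma(a)^2\prod_{j\ge0}\big(1+y^2/(a+j)^2\big)^{-1}$. Pairing the $j$-th factor for $a=\frac54$ with the $(j+1)$-th factor for $a=\frac34$, we get
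\[
1-V(\xi)\ge\frac{\Gamma(\frac34)^2}{2\,\Gamma(\frac54)^2}\,\frac1{1+\frac49\xi^2}\ge\frac{41}{45}\,\frac1{1+\frac49\xi^2},
\]
because $\Gamma(\frac34)/\Gamma(\frac54)=1.3519\ldots>1.35$. With $t=\xi^2$, this says $V\le(t+\frac15)/(t+\frac94)$. It remains to note that
\[
0.66\,(t+\tfrac14)(t+\tfrac94)-(\tfrac85+\tfrac58t)(t+\tfrac15)=0.035\,t^2-0.075\,t+0.05125
\]
is positive, since its discriminant is $0.005625-0.007175<0$.

(b) Let $\psi_1=(\log\Gamma)''$. This function is decreasing and satisfies $\psi_1(a+1)=\psi_1(a)-a^{-2}$. Hence
\[
(\log\kappa_*)''=\psi_1(2+b)-\psi_1(\tfrac12+b)+\psi_1(\tfrac32-b)-\psi_1(1-b)\le-(\tfrac12+b)^{-2}.
\]
At $b=\frac12$ we have $\kappa_*=\frac32$ and $(\log\kappa_*)'=\frac83-4\log2\in(-0.11,0)$. So the maximum is attained in $[0,\frac12]$, where $(\log\kappa_*)''\le-1$. It is at most $\frac32\exp(0.11^2/2)<1.51$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:B}]
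Expanding in Fourier series in $\theta$, we find
\begin{equation}\label{Bn}
\cB(A_1,A_2)=2\pi\sum_{n\ne0}\ii n\iint_{\tau'<\tau}\int|\mu'|\,A_{1,n}(\tau',J)\,\overline{A_{2,n}(\tau,J)}\,e^{-\ii n\Omega(\tau-\tau')}\,dJ\,d\tau'd\tau .
\end{equation}

(a) Since $\Omega'\ne0$ on $\mathcal J$, we may use $\Omega$ as a variable. Let $\chi_1$ be a smooth cutoff supported in the interior of $\mathcal J$ and equal to $1$ on $\supp\mu'$. Put $w_{1,n}=|\mu'/\Omega'|\,A_{1,n}$ and $w_{2,n}=\chi_1A_{2,n}$. By Plancherel's theorem in $\Omega$, the $n$-th term of \eqref{Bn} is bounded by
\[
2\pi|n|\int\Big(\int|\hat w_{1,n}(\tau',\xi-n\tau')|\,d\tau'\Big)\Big(\int|\hat w_{2,n}(\tau,\xi-n\tau)|\,d\tau\Big)d\xi .
\]
For any $l>0$ we have $\int(l+(\xi-n\tau)^2/l)^{-1}d\tau=\pi/|n|$. The Cauchy--Schwarz inequality then gives
\[
|n|\int\Big(\int|\hat w(\tau,\xi-n\tau)|\,d\tau\Big)^2d\xi\le\pi\big(l\|w\|^2+l^{-1}\|\partial_\Omega w\|^2\big).
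\]
Apply this to $w_{1,n}$ and $w_{2,n}$, with parameters $l_1$ and $l_2$ independent of $n$. Summing over $n$ by Cauchy--Schwarz and optimizing in $l_1$ and $l_2$ proves (a).

(b) Insert the factor $e^{-\sigma_0(\tau-\tau')}$, with $\sigma_0>0$, in \eqref{Bn}. The resulting quantity is real. By Plancherel's theorem in $\tau$, it equals
\[
\int\re\mathcal R\big(\sigma_0+\ii\omega;\hat u(\omega,\cdot)\big)\,d\omega,
\]
which is at most $\gamma\iint|\partial_qu|^2dq\,d\tau$ by \eqref{S}. We conclude by letting $\sigma_0\to0$.
\end{proof}

\end{document}
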